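# A short proof that the two-dimensional Kac–Blume–Capel dynamics converges to $\Phi^4_2$ and $\Phi^6_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Weber proved that the Glauber dynamics of the two-dimensional Kac–Blume–Capel model rescales to the dynamical $\Phi^4$ equation along a critical curve, and to the dynamical $\Phi^6$ equation at the tricritical point. We give a short proof of the full theorem, under a slightly weaker assumption on the initial data. Wick powers are handled by comparing one-time moments with Gaussian moments. The lattice semigroup is replaced by the heat semigroup through a crude supremum-norm estimate. Apart from standard tools, we use only the existence of the limiting process.

## 1. The theorem

### 1.1 The model

Let $n\in\{2,3\}$ and, for small $\gamma>0$, put
$$N=\lfloor\gamma^{-n}\rfloor,\qquad \varepsilon=\frac2{2N+1},\qquad \alpha=\gamma^{2n-2}.$$
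Then $\varepsilon^2=\gamma^2\alpha\,(1+O(\gamma^2))$. Let $\mathbb T^2=\mathbb R^2/2\mathbb Z^2$, $\Lambda=\varepsilon\mathbb Z^2/2\mathbb Z^2$, $\Omega=\{-N,\dots,N\}^2$ and $e_\omega(x)=e^{i\pi\omega\cdot x}$. For functions on $\Lambda$ write $\langle f,g\rangle=\varepsilon^2\sum_{y\in\Lambda}f(y)g(y)$. We identify such a function with its trigonometric interpolant
$$f=\tfrac14\sum_{\omega\in\Omega}\langle f,e_{-\omega}\rangle\, e_\omega .$$

Let $\mathfrak K:\mathbb R^2\to[0,1]$ be a rotation invariant $C^2$ function supported in the ball of radius $3$, with $\int\mathfrak K=1$ and $\int\mathfrak K(x)|x|^2dx=4$. Let $\kappa$ be the probability vector on $\mathbb Z^2$ proportional to $\mathfrak K(\gamma j)\mathbf 1_{j\ne0}$. Set
$$Kf(x)=\sum_j\kappa(j)f(x-\varepsilon j),\qquad \Delta_\gamma=\frac{K-1}\alpha,\qquad P^\gamma_t=e^{t\Delta_\gamma},\qquad P_t=e^{t\Delta}.$$
Write $Ke_\omega=\hat K_\omega e_\omega$ and $\lambda_\omega=(1-\hat K_\omega)/\alpha$.

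The model has two parameters $\beta,a>0$, which depend on $\gamma$. In rescaled time, the Glauber dynamics $\sigma_t\in\{-1,0,1\}^\Lambda$ resamples the spin at each site $y$, at rate $1/\alpha$, from the law
$$\mu_h(\pm1)=\frac{ae^{\pm\beta h}}{1+2a\cosh\beta h},\qquad \mu_h(0)=\frac1{1+2a\cosh\beta h},\qquad h=K\sigma_t(y).$$
The initial configuration is deterministic. The field of interest is $X_\gamma(t)=\gamma^{-1}K\sigma_t$, and $X_\gamma^0=X_\gamma(0)$.

Put $\rho=2a/(1+2a)$. Given $a_c\ge\frac14$, put
$$\beta_c=\frac{1+2a_c}{2a_c},\qquad c_\gamma=\frac1{4\beta_c}\sum_{\omega\in\Omega\setminus0}\frac{\hat K_\omega^2}{\lambda_\omega}.$$

### 1.2 The limit

Let $\mathcal C^s$, with norm $\|\cdot\|_s$, be the closure of the trigonometric polynomials in $B^s_{\infty,\infty}(\mathbb T^2)$. Define the Hermite polynomials by $e^{zx-cz^2/2}=\sum_kH_k(x,c)z^k/k!$. Let $\Pi_L$ be the Fourier projection onto $\{|\omega|<L\}$. With $W$ a cylindrical Wiener process on $L^2(\mathbb T^2)$, set
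$$Z(t)=\sqrt{2/\beta_c}\int_0^tP_{t-s}\,dW_s,\qquad c^L=\frac1{4\beta_c}\sum_{0<|\omega|<L}\frac1{\pi^2|\omega|^2}.$$
We recall the meaning of the renormalised equation
$$dX=(\Delta X+\mathfrak a_1X+\mathfrak a_3{:}X^3{:}+\mathfrak a_5{:}X^5{:})\,dt+\sqrt{2/\beta_c}\,dW,\qquad X(0)=X^0\in\mathcal C^{-\nu}.\tag{1}$$
Suppose that $\nu>0$ is small, and that the polynomial is linear or has negative leading coefficient. The following facts hold for every $T<\infty$; see [DD], [MW2, Theorem 6.1 and Remark 1.5] and [TW, §§2–3].

* As $L\to\infty$, $\Pi_LZ\to Z$ in $C([0,T];\mathcal C^{-\nu})$, and $H_k(\Pi_LZ,c^L)$ has a limit $Z^{(k)}$ in $L^4([0,T];\mathcal C^{-\nu})$. Both convergences are in probability.
* Put $\xi_j=\sum_{k\ge j}\mathfrak a_k\binom kjZ^{(k-j)}$, with $k$ ranging over $\{1,3,5\}$. Almost surely there is a unique $v\in C([0,T];\mathcal C^{2\nu})$ such that
$$v(t)=\int_0^tP_{t-s}\sum_{j=0}^5\xi_j(s)\,\big(P_sX^0+v(s)\big)^j\,ds.\tag{2}$$

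The solution of (1) is by definition $X(t)=P_tX^0+Z(t)+v(t)$. In [SW] the same polynomial is re-expanded with time-dependent Wick constants and coefficients, which gives the same $\xi_j$.

### 1.3 Statement

**Theorem.** *Let $\nu>0$ be small enough, and suppose $X^0_\gamma\to X^0$ in $\mathcal C^{-\nu}$. In each of the following cases, $X_\gamma$ converges in law in $D(\mathbb R_+;\mathcal C^{-\nu})$ to the solution of (1).*

**(I) The critical curve.** *Here $n=2$, $a_c\ge\frac14$, $\mathfrak a_1\in\mathbb R$, $\mathfrak a_5=0$, and*
$$\mathfrak a_3=-\frac{a_c(4a_c-1)\beta_c^3}{3(2a_c+1)^2},\qquad a=a_c+O(\gamma^2),\qquad\rho\beta-1=\gamma^2(\mathfrak a_1-3\mathfrak a_3c_\gamma).$$
*The limit is a $\Phi^4$ equation if $a_c>\frac14$, and is linear if $a_c=\frac14$.*

**(II) The tricritical point.** *Here $n=3$, $a_c=\frac14$, $\beta_c=3$, $\mathfrak a_1,\mathfrak a_3\in\mathbb R$, $\mathfrak a_5=-\frac9{20}$, and*
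$$a=\tfrac14-\tfrac14r_3+\tfrac5{12}r_3^2+O(\gamma^5),\qquad\beta=3+2r_3-\tfrac43r_3^2+3r_1+O(\gamma^5),$$
*where $r_3=\gamma^2(\mathfrak a_3+\frac92c_\gamma)$ and $r_1=\gamma^4(\mathfrak a_1-3\mathfrak a_3c_\gamma-\frac{27}4c_\gamma^2)$.*

These are the tunings of [SW]. Case (I) gives parts (1) and (2) of their main theorem, and case (II) gives part (3). They also assume that the initial data are bounded in a space of better regularity than $\mathcal C^{-\nu}$. We do not need this.

### 1.4 Previous work and what is new

The one-dimensional Ising–Kac limit is due to [BPRS] and [FR]. Mourrat and Weber [MW1] treated the two-dimensional Ising–Kac model. Shen and Weber [SW] proved the theorem above by importing the estimates of [MW1] and adding a coupling with independent spins. Iberti [Ib] extended the method to $\Phi^{2n}_2$ and to vector spins. The three-dimensional result [GMW] uses regularity structures. The recent result [CY] on the Sierpiński gasket needs no renormalisation. To my knowledge, all existing proofs in two dimensions follow the scheme of [MW1].

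The contribution here is the proof. It replaces the three main parts of that scheme.

| Task | In [MW1] and [SW] | Here |
|---|---|---|
| Averaging the noise intensity | Coupling with an auxiliary spin system | One linear differential equation for a two-point function (Lemma 3) |
| Wick powers | Iterated jump integrals, their space-time regularity and tightness, comparison of the two brackets, comparison with Hermite polynomials, and a martingale problem | An approximate Isserlis recursion at one time, a Gaussian covariance computation, and the finite-dimensional martingale CLT (§4) |
| Nonlinear equation | Besov estimates for the lattice semigroup, and high-frequency estimates to commute interpolation with powers | One supremum-norm bound (Lemma 2), then step functions and the true heat semigroup (§5) |

The guiding observation is that all divergences are logarithmic. An error of size $\gamma^c$ can therefore be estimated without using any cancellation.

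I keep the decomposition of Da Prato and Debussche [DD]. From [MW1] I keep two ideas: modifying the rates when the field is large, and viewing a stochastic convolution as the endpoint of a martingale. Lemma 1 is a weak form of estimates in [MW1, §8] and is proved here. Comparison with Gaussian moments is classical; for singular SPDEs, cumulant versions appear in [HS].

### 1.5 Conventions and standard tools

Fix $T<\infty$, and take $\nu\le1/400$ small enough for §1.2. Put
$$\ell=\log(1/\gamma),\qquad A=\gamma^{-1/100}.$$
Then $N^\nu=o(A)$. Implicit constants never depend on $\gamma$, which is always taken small.

We write $|f|_p$ for the $L^p$ norm on $\Lambda$ with weight $\varepsilon^2$, and $\|f\|_\infty$ for the supremum over $\mathbb T^2$. Let $[x]$ be the lattice point nearest to $x$. The *step extension* of a lattice function is $\bar f(x)=f([x])$. It commutes with pointwise nonlinearities.

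We use the following facts.

* **Besov estimates** [BCD, Ch. 2]. The space $\mathcal C^{2\nu}$ is an algebra, $\|f\|_{-\nu}\lesssim\|f\|_\infty\lesssim\|f\|_{2\nu}$, and
$$\|fg\|_{-\nu}\lesssim\|f\|_{-\nu}\|g\|_{2\nu},\qquad\|P_tf\|_{2\nu}\lesssim t^{-3\nu/2}\|f\|_{-\nu}\quad(t\le T).\tag{3}$$
The Littlewood–Paley blocks $\delta_jf=\varphi_j*f$ satisfy $\|\varphi_j\|_{L^r}\lesssim2^{2j(1-1/r)}$.
* **Bernstein's inequalities.** If $f$ has spectrum in $\{|\omega|\le L\}$, then $\|f\|_\infty\lesssim L^{2/p}\|f\|_{L^p}$ and $\|f\|_\infty\lesssim L^\nu\|f\|_{-\nu}$. If $\Pi_Lf=0$, then $\|f\|_{-\nu}\lesssim L^{-\nu}\|f\|_\infty$.
* **The Lebesgue constant of interpolation** [Zy, Ch. X]. If $f$ has spectrum in $\Omega$, then $\|f\|_\infty\lesssim\ell^2|f|_\infty$.
* **Martingale moments.** If a martingale starts at $0$, has predictable bracket at most $B^2$ and has jumps at most $J$, then its supremum has $L^p$ norm at most $C_p(B+J)$. This follows by integrating Freedman's inequality [vdG, Lemma 2.1].
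* **The martingale CLT** [EK, Theorem 7.1.4]. Consider $\mathbb R^d$-valued martingales started at $0$, with jumps uniformly $o(1)$ and continuous predictable brackets converging in probability to $t\Sigma$. They converge in law to Brownian motion with covariance $\Sigma$.
* **Hypercontractivity** [Ja, Ch. 5]. The $L^p$ and $L^2$ norms of a polynomial of degree $k$ in Gaussian variables are comparable, with constants depending only on $p$ and $k$.

## 2. The lattice semigroup

The operators $K$, $P^\gamma_t$ and $P_t$ are averages of translations. They are therefore contractions for the supremum norms and for $\|\cdot\|_{-\nu}$.

**Lemma 1.** *For $\omega\in\Omega\setminus0$,*
$$\big|\lambda_\omega-\pi^2|\omega|^2\big|\lesssim\gamma|\omega|^2+\alpha|\omega|^4,\qquad\lambda_\omega\asymp|\omega|^2\wedge\alpha^{-1},\qquad\frac{|\hat K_\omega|}{\lambda_\omega}\lesssim|\omega|^{-2}.$$
*In particular $c_\gamma\lesssim\ell$.*

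*Proof.* Put $z=\pi\varepsilon\omega/\gamma$. Then $|z|^2=\pi^2\alpha|\omega|^2(1+O(\gamma^2))$ and $\hat K_\omega=\sum_j\kappa(j)\cos(z\cdot\gamma j)$. We have $\int\mathfrak K(x)(z\cdot x)^2dx=2|z|^2$, so Taylor's formula and Riemann sums give
$$1-\hat K_\omega=|z|^2+O(\gamma|z|^2+|z|^4).$$
This proves the first bound.

The nearest-neighbour Laplacian of $\kappa$ is $O(\gamma^2)$ at the origin and its four neighbours. It is $O(\gamma^4)$ at $O(\gamma^{-2})$ further sites, and zero elsewhere. Summation by parts gives $\varepsilon^2|\omega|^2|\hat K_\omega|\lesssim\gamma^2$. Hence $|\hat K_\omega|\lesssim1\wedge|z|^{-2}$.

Thus, for a small fixed $r>0$, we have $1-\hat K_\omega\asymp|z|^2$ when $|z|\le r$, and $1-\hat K_\omega\asymp1$ when $|z|\ge1/r$. In between,
$$1-\hat K_\omega=\int\mathfrak K(x)(1-\cos z\cdot x)\,dx+O(\gamma)\asymp1$$
by compactness. So $1-\hat K_\omega\asymp|z|^2\wedge1$, and the other two bounds follow. ∎

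**Lemma 2.** *Let $\chi(t)=\gamma^{1/5}+\mathbf 1_{t<\gamma^{1/5}}$. For $f:\Lambda\to\mathbb R$ and $t\le T$,*
$$\big\|\overline{P^\gamma_tKf}-P_t\bar f\big\|_\infty\lesssim\chi(t)\,|f|_\infty,\qquad\big\|\overline{P^\gamma_tf}-P_tf\big\|_\infty\lesssim\chi(t)\,\|f\|_\infty .$$

*Proof.* For $t<\gamma^{1/5}$, use contractivity. Otherwise expand both terms in Fourier series, the first being evaluated at $[x]$ and the second at $x$. Normalise $|f|_\infty=1$. The Fourier coefficients of $f$ and $\bar f$ are bounded, and on $\Omega$ they differ by $O(\varepsilon|\omega|)$.

For $|\omega|>\gamma^{-1/5}$, both $t\lambda_\omega$ and $t|\omega|^2$ are at least $c\gamma^{-1/5}$. These modes contribute $O(N^2e^{-c'\gamma^{-1/5}})$ in total.

There are $O(\gamma^{-2/5})$ other modes. For each of them, Lemma 1 gives
$$|e^{-t\lambda_\omega}-e^{-t\pi^2|\omega|^2}|+|\hat K_\omega-1|+|e_\omega([x])-e_\omega(x)|+\varepsilon|\omega|\lesssim\gamma^{3/5}.$$
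Their total contribution to the difference is $O(\gamma^{1/5})$. ∎

## 3. The drift and the noise

Let $x^*$ be the point of $[-A,A]$ nearest to $x\in\mathbb R$. Until the last paragraph of the proof we study the *truncated dynamics*, in which the spin at $y$ is resampled from $\mu_h$ with $h=\gamma X_\gamma(t,y)^*$. We keep the notation $\sigma$, $X_\gamma$.

Let $m(h)$ be the mean of $\mu_h$. The processes
$$M_t(y)=\frac1\gamma\Big(\sigma_t(y)-\sigma_0(y)-\frac1\alpha\int_0^t\big[m(\gamma X_\gamma(s,y)^*)-\sigma_s(y)\big]ds\Big)$$
are martingales. Applying $K$ and Duhamel's formula gives, on $\Lambda$,
$$X_\gamma(t)=P^\gamma_tX_\gamma^0+Z_\gamma(t)+V_\gamma(t),\tag{4}$$
where
$$Z_\gamma(t)=\int_0^tP^\gamma_{t-s}K\,dM_s,\qquad V_\gamma(t)=\int_0^tP^\gamma_{t-s}KF_\gamma(X_\gamma(s))\,ds,\qquad F_\gamma(x)=\frac{m(\gamma x^*)-\gamma x}{\gamma\alpha}.$$
For fixed $\gamma$ the function $F_\gamma$ is globally Lipschitz. So (4) determines $X_\gamma$ as a measurable function of $Z_\gamma$.

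### 3.1 The drift

The function $m$ is odd. The cumulants of $\mu_0$ give $m(h)-h=b_1h+b_3h^3+b_5h^5+O(|h|^7)$, with
$$b_1=\rho\beta-1,\qquad b_3=\frac{\beta^3}6(\rho-3\rho^2),\qquad b_5=\frac{\beta^5}{120}(\rho-15\rho^2+30\rho^3).$$
Define a polynomial $Q_\gamma$ and its Hermite coefficients $\mathfrak a_k^\gamma$ by
$$Q_\gamma(x)=\frac1\alpha\sum_{k\text{ odd},\,k<2n}b_k\gamma^{k-1}x^k=\sum_{k\in\{1,3,5\}}\mathfrak a^\gamma_kH_k(x,c_\gamma).$$
Recall that $x^3=H_3+3cH_1$ and $x^5=H_5+10cH_3+15c^2H_1$.

In case (I), $\mathfrak a_5^\gamma=0$, $\mathfrak a^\gamma_3=b_3=\mathfrak a_3+O(\gamma)$ and $\mathfrak a_1^\gamma=\mathfrak a_1+3c_\gamma(b_3-\mathfrak a_3)$.

In case (II), $1/\rho=3+2r_3-\frac43r_3^2+O(\gamma^5)$. This gives $b_1=r_1+O(\gamma^5)$, $b_3=r_3+O(\gamma^3)$ and $b_5=-\frac9{20}+O(\gamma)$. Moreover
$$\mathfrak a_5^\gamma=b_5,\qquad\mathfrak a_3^\gamma=\gamma^{-2}b_3+10c_\gamma b_5,\qquad\mathfrak a_1^\gamma=\gamma^{-4}b_1+3c_\gamma\gamma^{-2}b_3+15c_\gamma^2b_5.$$

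In both cases, therefore,
$$\mathfrak a_k^\gamma=\mathfrak a_k+O(\gamma\ell^2),\qquad\sup_{|x|\le A}|F_\gamma(x)-Q_\gamma(x)|\lesssim\gamma^2A^7.\tag{5}$$
Also $|Q_\gamma(x)|\lesssim A^5$ and $|Q_\gamma'(x)|\lesssim A^4$ for $|x|\lesssim A$. From here on the two cases are treated together.

### 3.2 The noise intensity

For bounded deterministic $g$, let $I_t(g)=\int_0^t\langle g_s,dM_s\rangle$. No two spins jump simultaneously. Hence the jump of $I(g)$ at time $s$ is $O(\gamma\alpha|g_s|_\infty)$, and the predictable covariation of $I(g)$ and $I(g')$ is $\int_0^t\langle g_sg'_s,q_s\rangle ds$, where
$$q_s(y)=\frac{\varepsilon^2}{\gamma^2\alpha}\sum_{\eta\in\{0,\pm1\}}\mu_{\gamma X_\gamma(s,y)^*}(\eta)\,(\eta-\sigma_s(y))^2\le5.$$
Consequently
$$\Big\|\sup_{s\le t}|I_s(g)|\Big\|_{L^p(\mathbb P)}\lesssim\Big(\int_0^t|g_s|_2^2\,ds\Big)^{1/2}+\gamma\alpha\sup_{s\le t}|g_s|_\infty.\tag{6}$$

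**Lemma 3.** *For deterministic $f:\Lambda\to\mathbb R$ and $s\ge0$,*
$$\big\|\langle f,q_s-2/\beta_c\rangle\big\|_{L^2(\mathbb P)}\lesssim\varepsilon|f|_2+(\gamma^{1/4}+e^{-s/\alpha})|f|_1 .$$

*Proof.* Because of the truncation, every resampling law has mean $O(\gamma^{1/2})$ and second moment $1/\beta_c+O(\gamma^{1/2})$. Put $\zeta_y=\sigma(y)^2-1/\beta_c$, and let $\mathcal L$ be the generator. Uniformly in the configuration,
$$q(y)-2/\beta_c=\zeta_y+O(\gamma^{1/2}),\qquad\alpha\mathcal L\zeta_y=-\zeta_y+O(\gamma^{1/2}).$$
For $y\ne z$ we have $\mathcal L(\zeta_y\zeta_z)=\zeta_y\mathcal L\zeta_z+\zeta_z\mathcal L\zeta_y$. Therefore
$$\alpha\frac d{ds}\mathbb E\zeta_y\zeta_z=-2\,\mathbb E\zeta_y\zeta_z+O(\gamma^{1/2}),$$
and so $|\mathbb E\zeta_y\zeta_z|\lesssim e^{-2s/\alpha}+\gamma^{1/2}$ at time $s$. Now expand $\mathbb E\langle f,\zeta\rangle^2$. The diagonal terms contribute at most $\varepsilon^2|f|_2^2$, and the bound follows. ∎

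### 3.3 The kernels

For $x\in\mathbb T^2$ and $2\le L\le\infty$ we have $\Pi_LZ_\gamma(t,x)=I_t(g)$, with
$$g_s(y)=\frac14\sum_{\omega\in\Omega,\,|\omega|<L}\hat K_\omega e^{-(t-s)\lambda_\omega}e_\omega(x-y).\tag{7}$$
All these kernels are controlled by the decreasing function $\psi(u)=\sum_{\omega\in\Omega}|\hat K_\omega|e^{-u\lambda_\omega}$. Parseval's identity, Lemma 1 and the bound $\alpha\lambda_\omega\le2$ give
$$|g_s|_\infty\le\psi(t-s),\qquad|g_s|_2^2\le\psi(t-s),\qquad\int_0^T\psi\lesssim\ell,\qquad\alpha\psi(0)\lesssim\ell.\tag{8}$$
In particular, the jumps of $I(g)$ are $O(\gamma\ell)$.

## 4. Convergence of $Z_\gamma$ and its Wick powers

We show that $Z_\gamma$ and its Wick powers are well approximated by functions of finitely many Fourier modes.

**Lemma 4.** *Uniformly in $\gamma$ and $L\ge2$,*
$$\mathbb E\sup_{t\le T}\|Z_\gamma(t)-\Pi_LZ_\gamma(t)\|_{-\nu}\lesssim L^{-\nu/2}.$$

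*Proof.* The process $U=\Pi_LZ_\gamma$ satisfies $dU=\Delta_\gamma U\,dt+\Pi_LK\,dM$. Cut $[0,T]$ into $O(L^2)$ intervals $J=[t_0,t_1]$ of length at most $L^{-2}$. On each of them,
$$\sup_{t\in J}|U(t,x)|\le|U(t_0,x)|+\int_J|\Delta_\gamma U(s,x)|\,ds+\sup_{t\in J}|\Pi_LK(M_t-M_{t_0})(x)|.$$
We bound the three terms in $L^p(\mathbb P)$ using (6) and Lemma 1.

* The first is $\lesssim\big(\sum_{|\omega|<L}(1+|\omega|^2)^{-1}\big)^{1/2}+\gamma\ell\lesssim(\log L)^{1/2}$.
* The second obeys the same bound. Its Fourier coefficients carry an extra factor $\lambda_\omega\lesssim L^2$, which is compensated by $|J|$.
* The third is $\lesssim(|J|L^2)^{1/2}+\gamma\ell\lesssim1$.

Summing $p$-th powers over $J$ and integrating over $x$ gives $\mathbb E\sup_t\|U\|_{L^p}^p\lesssim L^2(\log L)^{p/2}$. With $p>8/\nu$, Bernstein's inequality yields $\mathbb E\sup_t\|\Pi_LZ_\gamma\|_\infty\lesssim L^{\nu/2}$. Hence
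$$\mathbb E\sup_t\|(\Pi_{2L}-\Pi_L)Z_\gamma\|_{-\nu}\lesssim L^{-\nu/2}.$$
Sum this over $L,2L,4L,\dots$ ∎

Let $G$ be the Gaussian field defined like $Z_\gamma$, but with the $M(y)$ replaced by independent Brownian motions of variance $2t/(\beta_c\varepsilon^2)$. For this field there are no jumps, and $q$ is replaced by $2/\beta_c$. Put
$$\theta(t)=\int_0^t\psi(t-u)\,(\gamma^{1/4}+e^{-u/\alpha})\,du .$$
By (8), $\int_0^T\theta\lesssim\gamma^{1/4}\ell$.

**Lemma 5.** *Fix $d\ge1$. Uniformly in $t\le T$, $x_i\in\mathbb T^2$ and $L_i\in[2,\infty]$,*
$$\Big|\mathbb E\prod_{i=1}^d\Pi_{L_i}Z_\gamma(t,x_i)-\mathbb E\prod_{i=1}^d\Pi_{L_i}G(t,x_i)\Big|\lesssim\ell^d\,\theta(t).$$

*Proof.* Let $g^i$ be the kernel (7) for $(t,x_i,L_i)$. For $s\le t$ put $R_i(s)=I_s(g^i)$, and for $S\subset\{1,\dots,d\}$ put $R_S=\prod_{i\in S}R_i$. By (6), (8) and Hölder's inequality, $\|R_S(s)\|_{L^2(\mathbb P)}\lesssim\ell^{|S|/2}$.

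The $R_i$ are martingales of finite variation. Write $J_i(u)=R_i(u)-R_i(u-)$. In the product rule for $R_S$ the first-order terms are martingales, so
$$\mathbb ER_S(s)=\sum_{B\subset S,\ |B|\ge2}\mathbb E\sum_{u\le s}R_{S\setminus B}(u-)\prod_{i\in B}J_i(u).$$

Suppose $|B|\ge3$. Then $|\prod_{i\in B}J_i|\lesssim\gamma\ell\sum_{i\in B}J_i^2$. The compensator of $\sum_uJ_i(u)^2$ has density at most $5\psi(t-u)$. So this term is $O(\ell^{|S|}\theta(t))$.

Suppose $B=\{i,j\}$. After compensation the term equals
$$\int_0^s\mathbb E\big[R_{S\setminus B}(u)\,\langle g^i_ug^j_u,q_u\rangle\big]\,du .$$
By (8),
$$|g^i_ug^j_u|_1\le\psi(t-u),\qquad\varepsilon|g^i_ug^j_u|_2\le\varepsilon\psi(0)^{1/2}\psi(t-u)\lesssim\gamma\ell^{1/2}\psi(t-u).$$
By Lemma 3 and the Cauchy–Schwarz inequality, replacing $q_u$ by $2/\beta_c$ costs $O(\ell^{|S|}\theta(t))$.

We have shown that, uniformly in $s\le t$,
$$\mathbb ER_S(s)=\frac2{\beta_c}\sum_{\{i,j\}\subset S}\int_0^s\mathbb ER_{S\setminus\{i,j\}}(u)\,\langle g^i_u,g^j_u\rangle\,du+O(\ell^{|S|}\theta(t)).$$
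By Itô's formula, the Gaussian moments satisfy the same recursion with no error term. The two families of moments agree for $|S|\le1$, and $\int_0^t|\langle g^i_u,g^j_u\rangle|du\lesssim\ell$. Induction on $|S|$ finishes the proof. ∎

**Lemma 6.** *Fix $k\ge1$ and an even integer $p\ge5/\nu$. Let $D=H_k(\bar Z_\gamma,c_\gamma)-H_k(\Pi_LZ_\gamma,c^L)$. Then*
$$\lim_{L\to\infty}\limsup_{\gamma\to0}\ \mathbb E\int_0^T\|D(t)\|_{-\nu}^p\,dt=0.$$

*Proof.* **Reduction to the Gaussian field.** By Bernstein's inequality,
$$\|f\|_{-\nu}^p\lesssim\mathcal N(f):=\sum_{j\ge-1}2^{-3j}\int_{\mathbb T^2}(\varphi_j*f)^p.$$
Since $\|\varphi_j\|_{L^1}\lesssim1$, the quantity $\mathcal N(f)$ is the integral of $f(x_1)\cdots f(x_p)$ against a fixed finite signed measure.

Let $D^G$ be defined like $D$, with $G$ in place of $Z_\gamma$. For fixed $L$, the product $D(t,x_1)\cdots D(t,x_p)$ is a polynomial of bounded degree in the variables of Lemma 5, with coefficients bounded by a power of $\ell$. Hence
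$$\int_0^T\big|\mathbb E\mathcal N(D(t))-\mathbb E\mathcal N(D^G(t))\big|\,dt\lesssim_L\ell^{C}\gamma^{1/4}\longrightarrow0 .$$

Let $\Gamma_t(x,y)=\mathbb ED^G(t,x)D^G(t,y)$. Hypercontractivity and Hölder's inequality give
$$\mathbb E\big(\varphi_j*D^G(t)\big)(x)^p\lesssim\big(\|\varphi_j\|_{L^{p'}}^2\|\Gamma_t\|_{L^p}\big)^{p/2}\lesssim2^{2j}\|\Gamma_t\|_{L^p}^{p/2},$$
where $p'$ is the conjugate exponent. So $\mathbb E\mathcal N(D^G(t))\lesssim\|\Gamma_t\|_{L^p}^{p/2}$. It remains to prove that $\Gamma\to0$ in $L^p([0,T]\times\mathbb T^2\times\mathbb T^2)$. In the rest of this proof, limits are taken as $\gamma\to0$ and then $L\to\infty$.

**The Gaussian computation.** Put $(G_0,\mathsf c_0)=(\bar G,c_\gamma)$ and $(G_1,\mathsf c_1)=(\Pi_LG,c^L)$. Define
$$C_{ij}(t,x,y)=\mathbb EG_i(t,x)G_j(t,y),\qquad d_i(t)=\mathsf c_i-\mathbb EG_i(t,x)^2.$$
Then
$$\mathbb E\Big[e^{zG_i(t,x)-\mathsf c_iz^2/2}\,e^{wG_j(t,y)-\mathsf c_jw^2/2}\Big]=e^{zwC_{ij}-d_iz^2/2-d_jw^2/2}.$$
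Comparing coefficients of $z^kw^k$ gives
$$\Gamma=\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,\Psi_k(C_{ij},d_i,d_j)$$
for a polynomial $\Psi_k$ depending only on $k$. By Hölder's inequality it suffices to show two things in every $L^r$ with $2\le r<\infty$: the four $C_{ij}$ have a common limit, and $d_0,d_1$ have a common limit.

The covariance of $G(t)$ is $\sum_{\omega\in\Omega}s_\omega(t)e_\omega(x-y)$, where
$$s_\omega(t)=\frac{\hat K_\omega^2}{2\beta_c}\int_0^te^{-2u\lambda_\omega}du\lesssim\frac1{1+|\omega|^2}.$$
Each $C_{ij}$ is obtained from this sum by possibly restricting to $|\omega|<L$ and possibly replacing $x,y$ by $[x],[y]$. Apply the Hausdorff–Young inequality, on $\Lambda$ for $C_{00}$ and on $\mathbb T^2$ otherwise. It shows that the modes $|\omega|\ge L'$ have total $L^r$ norm
$$\lesssim\Big(\sum_{|\omega|\ge L'}|\omega|^{-2r'}\Big)^{1/r'}.$$
This bound does not depend on $\gamma$ or $L$, and it tends to $0$ as $L'\to\infty$ because $r'>1$. By Lemma 1, each single mode converges uniformly, to a limit independent of $i,j$. So the $C_{ij}$ have a common limit.

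Next,
$$d_0(t)=-\frac t{2\beta_c}+\frac1{4\beta_c}\sum_{\omega\in\Omega\setminus0}\frac{\hat K_\omega^2}{\lambda_\omega}e^{-2t\lambda_\omega}.$$
The term indexed by $\omega$ has $L^r(dt)$ norm $\lesssim(|\hat K_\omega|/\lambda_\omega)^{1+1/r}\lesssim|\omega|^{-2-2/r}$, which is summable. By dominated convergence, $d_0$ converges in $L^r$ to
$$-\frac t{2\beta_c}+\frac1{4\beta_c}\sum_{\omega\ne0}\frac{e^{-2t\pi^2|\omega|^2}}{\pi^2|\omega|^2}.$$
As $\gamma\to0$, $d_1$ converges to the same expression restricted to $|\omega|<L$. Letting $L\to\infty$ gives the same limit as for $d_0$. ∎

**Proposition 7.** *In $D([0,T];\mathcal C^{-\nu})\times L^4([0,T];\mathcal C^{-\nu})^5$,*
$$\big(Z_\gamma,\,(H_k(\bar Z_\gamma,c_\gamma))_{k=1}^5\big)\ \Longrightarrow\ \big(Z,\,(Z^{(k)})_{k=1}^5\big).$$

*Proof.* Let $f,f'$ be fixed real trigonometric polynomials. The martingales $\langle f,M_t\rangle$ and $\langle f',M_t\rangle$ have jumps $O(\gamma\alpha)$. By Lemma 3, their predictable covariation $\int_0^t\langle ff',q_s\rangle ds$ converges in $L^2(\mathbb P)$ to $\frac{2t}{\beta_c}\int ff'$. The martingale CLT gives $\Pi_LM\Rightarrow\sqrt{2/\beta_c}\,\Pi_LW$ for each fixed $L$.

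Integration by parts gives
$$\Pi_LZ_\gamma(t)=K\Pi_LM_t+\int_0^t\Delta_\gamma P^\gamma_{t-s}K\Pi_LM_s\,ds.$$
The finitely many multipliers involved converge, by Lemma 1. So $\Pi_LZ_\gamma\Rightarrow\Pi_LZ$ as processes with values in a finite-dimensional space. By the continuous mapping theorem,
$$\big(\Pi_LZ_\gamma,(H_k(\Pi_LZ_\gamma,c^L))_k\big)\Longrightarrow\big(\Pi_LZ,(H_k(\Pi_LZ,c^L))_k\big).$$
As $L\to\infty$, the right side converges to $(Z,(Z^{(k)})_k)$ by §1.2. By Lemmas 4 and 6, the distance between the left side and $(Z_\gamma,(H_k(\bar Z_\gamma,c_\gamma))_k)$ tends to $0$ in probability as $\gamma\to0$ and then $L\to\infty$. The claim follows from [Bi, Theorem 3.2]. ∎

## 5. Proof of the theorem

Fix a sequence $\gamma\to0$. By Skorokhod's representation theorem we may assume that the convergence in Proposition 7 is almost sure. We define $X_\gamma$ on the new probability space by (4), which preserves its law.

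Fix a sample point in the almost sure event. Steps 1–3 are deterministic, and their constants may depend on this point. Since $Z$ is continuous, $\sup_{t\le T}\|Z_\gamma-Z\|_{-\nu}\to0$. By (5),
$$\xi_j^\gamma:=\sum_{k\ge j}\mathfrak a^\gamma_k\binom kjH_{k-j}(\bar Z_\gamma,c_\gamma)\longrightarrow\xi_j\quad\text{in }L^4([0,T];\mathcal C^{-\nu}).\tag{9}$$
By Bernstein's inequality, $\|X^0_\gamma\|_\infty+\sup_{t\le T}\|Z_\gamma(t)\|_\infty\lesssim N^\nu=o(A)$.

Define, with the *continuum* heat semigroup,
$$w(t)=\int_0^tP_{t-s}\,Q_\gamma(\bar X_\gamma(s))\,ds,\qquad f(t)=\|w(t)-v(t)\|_{2\nu}.$$
Both $f$ and $|V_\gamma|_\infty$ are continuous and vanish at $0$. Let $\tau$ be the first time at which $f\ge1$ or $|V_\gamma|_\infty\ge A/2$, with $\tau=T$ if there is no such time in $[0,T]$. On $[0,\tau]$ we have $\|w\|_{2\nu}\lesssim1$ and, by (4), $|X_\gamma|_\infty\le A$.

**Step 1: removing the lattice.** By (5) and Lemma 2, for $t\le\tau$,
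$$\|\bar V_\gamma(t)-w(t)\|_\infty\lesssim\gamma^2A^7+A^5\int_0^T\chi\ \lesssim\ \gamma^{1/5}A^5=\gamma^{3/20}.\tag{10}$$
Put $u_\gamma(t)=P_tX^0_\gamma+w(t)$. By (4), (10) and the second bound of Lemma 2,
$$\|\bar X_\gamma(t)-\bar Z_\gamma(t)-u_\gamma(t)\|_\infty\lesssim A\chi(t)+\gamma^{3/20}.$$
Both $\bar X_\gamma$ and $\bar Z_\gamma+u_\gamma$ are $O(A)$, and $|Q_\gamma'|\lesssim A^4$ in that range. Using the identity $H_k(z+u,c)=\sum_j\binom kjH_{k-j}(z,c)u^j$, we obtain
$$Q_\gamma(\bar X_\gamma)=Q_\gamma(\bar Z_\gamma+u_\gamma)+E_\gamma=\sum_{j=0}^5\xi^\gamma_j\,u_\gamma^j+E_\gamma,\tag{11}$$
where
$$\|E_\gamma\|_{L^2([0,\tau];L^\infty)}\lesssim A^5\gamma^{1/10}+A^4\gamma^{3/20}\longrightarrow0 .$$
Thus $w$ solves the limiting equation (2) with slightly perturbed data.

**Step 2: Gronwall's inequality.** Put $u(t)=P_tX^0+v(t)$. By (3), for $0<s\le\tau$,
$$\|u_\gamma(s)\|_{2\nu}+\|u(s)\|_{2\nu}\lesssim s^{-3\nu/2},\qquad\|u_\gamma(s)-u(s)\|_{2\nu}\lesssim s^{-3\nu/2}\big(\|X_\gamma^0-X^0\|_{-\nu}+f(s)\big).$$
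So (11) and the product estimates give, at time $s$,
$$\Big\|Q_\gamma(\bar X_\gamma)-\sum_j\xi_ju^j\Big\|_{-\nu}\lesssim b(s)f(s)+r_\gamma(s),$$
where
$$b(s)=s^{-8\nu}\sum_j\|\xi_j(s)\|_{-\nu},$$
$$r_\gamma(s)=s^{-8\nu}\sum_j\|\xi^\gamma_j(s)-\xi_j(s)\|_{-\nu}+b(s)\|X^0_\gamma-X^0\|_{-\nu}+\|E_\gamma(s)\|_\infty .$$
The function $s^{-8\nu}$ lies in $L^4(0,T)$. Hence $b\in L^2(0,T)$, and $\|r_\gamma\|_{L^2(0,\tau)}\to0$ by (9) and (11).

Subtract (2) from the definition of $w$, and use (3) and the Cauchy–Schwarz inequality. For $t\le\tau$,
$$f(t)^2\lesssim\Big(\int_0^t(t-s)^{-3\nu/2}(bf+r_\gamma)(s)\,ds\Big)^2\lesssim\int_0^tb^2f^2\,ds+\|r_\gamma\|_{L^2(0,\tau)}^2 .$$
Gronwall's inequality gives $\sup_{[0,\tau]}f\to0$. Also $\sup_{[0,\tau]}|V_\gamma|_\infty\lesssim1$ by (10). So for small $\gamma$ neither threshold is attained at time $\tau$. Therefore $\tau=T$, and
$$\sup_{t\le T}\|w(t)-v(t)\|_{2\nu}\to0,\qquad\sup_{t\le T}|X_\gamma(t)|_\infty\le A\ \text{ for small }\gamma.\tag{12}$$

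**Step 3: convergence of the interpolated field.** We treat the three terms of (4). We already know that $Z_\gamma\to Z$ uniformly in $\mathcal C^{-\nu}$.

For a trigonometric polynomial $g$, Lemma 1 gives $\sup_{t\le T}\|P^\gamma_tg-P_tg\|_{-\nu}\to0$. Both semigroups are contractions on $\mathcal C^{-\nu}$, and $X^0$ is a limit of trigonometric polynomials. Hence
$$\sup_{t\le T}\|P^\gamma_tX^0_\gamma-P_tX^0\|_{-\nu}\to0.$$

For $V_\gamma$, let $w_N=\sum_{2^j\le N/10}\delta_jw$. This function has spectrum in $\Omega$, and $\|w-w_N\|_\infty\lesssim N^{-2\nu}$. By (10) and the bound on the Lebesgue constant, uniformly in $t\le T$,
$$\|V_\gamma-w_N\|_\infty\lesssim\ell^2\,|V_\gamma-w_N|_\infty\lesssim\ell^2(\gamma^{3/20}+N^{-2\nu})\longrightarrow0 .$$
With (12), this gives $\sup_{t\le T}\|V_\gamma-v\|_\infty\to0$. Adding the three terms,
$$\sup_{t\le T}\|X_\gamma(t)-X(t)\|_{-\nu}\longrightarrow0\qquad\text{almost surely.}$$

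**Step 4: removing the truncation.** The original and truncated chains have the same rates at every configuration with $|X_\gamma|_\infty\le A$. Their laws on $[0,T]$ therefore agree on the event $\{\sup_{t\le T}|X_\gamma(t)|_\infty\le A\}$. By (12), the probability of this event tends to $1$. So the original field converges in law to $X$ in $D([0,T];\mathcal C^{-\nu})$. Since $T$ is arbitrary and $X$ is continuous, the convergence holds in $D(\mathbb R_+;\mathcal C^{-\nu})$. ∎

**Remark.** The proof applies unchanged to spins $\pm1$, that is, to $n=2$, $\rho=\beta_c=1$ and $\mathfrak a_3=-\frac13$. It therefore also proves the main theorem of [MW1].
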